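\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\SPEX}{\mathrm{SPEX}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\title{Exact spectral extremal thresholds for\\ arbitrary families of non-bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cF$ be a graph family with minimum chromatic number $r+1\ge4$. Byrne proved that if $\cF$ is finite and $\ex(n,\cF)\le e(T_{n,r})+Qn$ with $Q<\frac{2r-1}{2r^2}$, then large $\cF$-free graphs of maximum spectral radius also have the maximum number of edges. We prove this conclusion for every family, finite or infinite, under the weaker condition $\ex(n,\cF)\le e(T_{n,r})+\lfloor\frac{2r-1}{2r}\lceil n/r\rceil\rfloor$. If one more edge is allowed, the conclusion fails for a single forbidden graph. This answers two questions of Byrne. For every $Q<1/r$ we also determine how many edges a spectral extremal graph can fall short of $\ex(n,\cF)$, and for every $p>1$ we find the sharp threshold on $Q$ for the $p$-spectral radius.
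\end{abstract}

\hspace{.3in}\textbf{Keywords:} Spectral Tur\'an problem, infinite forbidden family, $p$-spectral radius

\hspace{.3in}\textbf{2020 MSC:} 05C35, 05C50

\section{Introduction}

A graph is \emph{$\cF$-free} if it has no subgraph isomorphic to a member of the family $\cF$. Among the $\cF$-free graphs on $n$ vertices, those with the most edges form the set $\EX(n,\cF)$, and those with the largest adjacency spectral radius form the set $\SPEX(n,\cF)$. We write $\ex(n,\cF)$ for the number of edges of the former, and $\chi(\cF)$ for the least chromatic number of a member of $\cF$.

For $\cF=\{K_{r+1}\}$ both sets consist of the Tur\'an graph $T_{n,r}$ \cite{Nik}, and one would like to know how far $\ex(n,\cF)$ can rise above $e(T_{n,r})$ before the two problems separate. Settling a conjecture of Cioab\u a, Desai, and Tait \cite{CDT}, Wang, Kang, and Xue \cite{WKX} proved that $\SPEX(n,F)\subseteq\EX(n,F)$ for large $n$ when the excess is bounded. Fang, Tait, and Zhai \cite{FTZ} allowed finite families with excess less than $\lfloor n/(2r)\rfloor$, and asked for the best linear bound. Byrne found it for $r\ge3$.

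\begin{theorem}[Byrne {\cite[Theorem 2 and Corollary 1]{Byrne}}]\label{thm:byrne}
Let $r\ge3$ and $Q<\frac{2r-1}{2r^2}$. If $\cF$ is finite, $\chi(\cF)=r+1$, and $\ex(n,\cF)\le e(T_{n,r})+Qn$ for all large $n$, then $\SPEX(n,\cF)\subseteq\EX(n,\cF)$ for all large $n$. The constant $\frac{2r-1}{2r^2}$ cannot be increased.
\end{theorem}

In \cite{Byrne} the constant is written in terms of a root of a quadratic; we check in Section \ref{sec:cor} that the two forms agree. Fang, Goryainov, Krotov, Lin, and Zhai \cite{FGKLZ} have since proved the same containment for finite families with a ``matching-good'' decomposition family. Among families with excess at most $Qn$, $Q<1/r$, that condition covers only the case of bounded excess. General structural descriptions of spectral extremal graphs are given in \cite{Zhang,Sym}.

The proof of Theorem \ref{thm:byrne} makes repeated use of a bound on the orders of the forbidden graphs, and the examples showing sharpness forbid many graphs. Byrne raised both points as open questions.

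\begin{problem}[\cite{Byrne}]\label{prob:infinite}
Does Theorem \ref{thm:byrne} hold for infinite families?
\end{problem}

\begin{problem}[\cite{Byrne}]\label{prob:single}
How few forbidden graphs are needed to construct the sharpness examples?
\end{problem}

We show that the answers are ``yes'' and ``one'', and we locate the threshold to the exact edge. We then treat all $Q<1/r$ and all $p$-spectral radii with $p>1$.

\subsection{Notation and definitions}

All graphs are finite and simple, but families may be infinite. We write $G+H$ for the join, $m\cdot G$ for $m$ disjoint copies of $G$, $P_k$ for the path on $k$ vertices, and $K_r(m)$ for the complete $r$-partite graph with parts of size $m$ (so $K_0(m)$ has no vertices). For a vertex set $U$, let $e(U)=e(G[U])$ and let $d_U(v)$ be the number of neighbors of $v$ in $U$. The norm $\|\cdot\|$ is Euclidean.

For $p>1$, the \emph{$p$-spectral radius} \cite{KLM,KN} of a graph $G$ with adjacency matrix $A(G)$ is
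$$\lambda_p(G)=\max\Big\{x^TA(G)x:\sum_v|x_v|^p=1\Big\}.$$
Let $\SPEX_p(n,\cF)$ be the set of $n$-vertex $\cF$-free graphs maximizing $\lambda_p$. Thus $\SPEX_2=\SPEX$. With $r$ understood, put
$$f_k(n)=e(T_{n,r})+\Big\lfloor\frac{k-1}{k}\Big\lceil\frac nr\Big\rceil\Big\rfloor .$$
This is the largest number of edges obtainable by embedding, in a largest part of $T_{n,r}$, a forest whose components have order at most $k$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $r\ge3$.
\begin{itemize}
\item[(i)] For every family $\cF$ with $\chi(\cF)=r+1$ there is $n_0$ such that, if $n\ge n_0$ and $\ex(n,\cF)\le f_{2r}(n)$, then $\SPEX(n,\cF)\subseteq\EX(n,\cF)$.
\item[(ii)] There is a single graph $F$ with $\chi(F)=r+1$ such that $\ex(n,F)\le f_{2r}(n)+1$ for all large $n$, and $\SPEX(n,F)\cap\EX(n,F)=\emptyset$ for infinitely many $n$.
\end{itemize}
\end{theorem}

Since $f_{2r}(n)=e(T_{n,r})+\frac{2r-1}{2r^2}n+O(1)$, this contains Theorem \ref{thm:byrne}. Infinite families are handled by a compactness result, which holds in a wider range.

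\begin{theorem}\label{thm:compact}
Let $r\ge2$ and $p>1$. Let $\cF$ be any family with $\chi(\cF)=r+1$ such that, for some $Q<1/r$, we have $\ex(n,\cF)\le e(T_{n,r})+Qn$ for infinitely many $n$. Then $\ex(n,\cF)=f_k(n)+O(1)$ for an integer $k=k(\cF)\ge1$. Moreover, there is a finite subfamily $\cF'\subseteq\cF$ such that, for all large $n$,
$$\EX(n,\cF)=\EX(n,\cF')\quad\text{and}\quad\SPEX_p(n,\cF)=\SPEX_p(n,\cF').$$
\end{theorem}

Such a subfamily need not exist when $Q=1/r$; see Section \ref{sec:remarks}. To describe what happens beyond the threshold of Theorem \ref{thm:main}, define
$$q=(p-1)(r-1),\qquad\theta_k=\frac{2(k-1)}k,\qquad\beta_k=\frac{(k-2)(k-3)}{2kq}+\frac{\theta_k}{q+1}\quad(k\ge2),$$
and $\beta_1=0$. Both $\theta_k$ and $\beta_k$ increase with $k$.

\begin{theorem}\label{thm:deficit}
Let $r,p,\cF$ and $k=k(\cF)$ be as in Theorem \ref{thm:compact}, and suppose that $q>\theta_k$. Then for large $n$, every $G\in\SPEX_p(n,\cF)$ satisfies
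$$e(G)\ge\ex(n,\cF)-\lfloor\beta_k\rfloor\quad\text{and}\quad e(G)\ge f_k(n).$$
\end{theorem}

The condition $q>\theta_k$ is automatic when $p\ge2$ and $r\ge3$. The two terms of $\beta_k$ measure, in units of one edge, the two effects which Byrne identified for $p=2$: embedding stars instead of paths, and embedding them in a small part instead of a large one. Both the bound $\lfloor\beta_k\rfloor$ and the condition on $q$ are needed, even for one forbidden graph.

\begin{proposition}\label{prop:sharp}
Let $r\ge3$, $p>1$ and $k\ge2$. In each case below there is a graph $F$ with $\chi(F)=r+1$ and $\ex(n,F)=f_k(n)+O(1)$ which has the stated property.
\begin{itemize}
\item[(i)] If $q>\theta_k$ and $\beta_k\ge1$: for infinitely many $n$, every $G\in\SPEX_p(n,F)$ has exactly $\ex(n,F)-\lfloor\beta_k\rfloor$ edges. When $\beta_k$ is not an integer, we may also require that $\ex(n,F)\le f_k(n)+\lfloor\beta_k\rfloor$ for all large $n$.
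\item[(ii)] If $q\le\theta_k$: for infinitely many $n$, $\SPEX_p(n,F)\cap\EX(n,F)=\emptyset$.
\end{itemize}
\end{proposition}

For an integer $d\ge0$, let $c_p(r,d)$ be the supremum of the numbers $Q$ with the following property: whenever $\chi(\cF)=r+1$ and $\ex(n,\cF)\le e(T_{n,r})+Qn$ for large $n$, all graphs in $\SPEX_p(n,\cF)$ have at least $\ex(n,\cF)-d$ edges for large $n$.

\begin{corollary}\label{cor:threshold}
Let $r\ge3$ and $p>1$, and suppose that $d=0$ or $q\ge2$. Then
$$c_p(r,d)=\frac{k^*-1}{k^*r},\qquad\text{where}\quad k^*=\min\{k\ge2:\theta_k\ge q\text{ or }\beta_k\ge d+1\}.$$
The value is the same if only single forbidden graphs are considered. For $p=2$ we have $k^*=2r+2d(r-1)$, except that $k^*=4d+7$ when $r=3$ and $d\ge2$.
\end{corollary}

\subsection{Applications}

Since $\theta_1=\beta_1=0$, the case $k=1$ of Theorem \ref{thm:deficit} extends the theorem of Wang, Kang, and Xue to all families and all $p>1$, for every $r\ge2$.

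Allowing infinite families also lets us forbid \emph{induced} subgraphs. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.

\begin{corollary}
Let $r\ge3$, let $\mathcal H$ be a hereditary class containing $T_{n,r}$ for all $n$, and let $n$ be large. If all $n$-vertex members of $\mathcal H$ have at most $f_{2r}(n)$ edges, then each of them with maximum spectral radius also has the maximum number of edges.
\end{corollary}
\begin{proof}
Let $\cF$ consist of the graphs which are not subgraphs of any member of $\mathcal H$. The $\cF$-free graphs are exactly the spanning subgraphs of members of $\mathcal H$, so both maxima are the same over $\mathcal H$ as over the $\cF$-free graphs. No $r$-partite graph is in $\cF$, while the hypothesis gives $T_{n,r+1}\in\cF$. Hence $\chi(\cF)=r+1$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Theorems \ref{thm:compact} and \ref{thm:deficit}}

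We first describe all graphs of large $p$-spectral radius which avoid a certain finite list of subgraphs. This step does not use extremality, so we never have to check that a modified graph is $\cF$-free. On the graphs so described, $\cF$ acts like a finite family. We then find an asymptotic formula for their $p$-spectral radius and use it to compare them.

Fix $r\ge2$ and $p>1$. The following parameter and list of graphs are taken from \cite{Byrne}. Let $\cB(k,m)$ consist of
$$K_{1,m}+K_{r-1}(m),\qquad(m\cdot K_2)+(m\cdot K_2)+K_{r-2}(m),\qquad(m\cdot B)+K_{r-1}(m),$$
where $B$ ranges over the trees of order $k+1$ and the cycles of order at most $k$. Call a graph $B$ \emph{allowed} if $(m\cdot B)+K_{r-1}(m)$ is $\cF$-free for every $m$.

\begin{definition}
A family $\cF$ has \emph{type $k$} if some tree of order $k$ is allowed and, for some $m$, no member of $\cB(k,m)$ is $\cF$-free.
\end{definition}

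\begin{lemma}\label{lem:type}
A family satisfying the hypotheses of Theorem \ref{thm:compact} has type $k$ for some $k\ge1$.
\end{lemma}
\begin{proof}
If $B$ is allowed, then $\ex(n,\cF)\ge e(T_{n,r})+\frac{e(B)}{|V(B)|}\frac nr-O(1)$, so $e(B)/|V(B)|\le Qr<1$. Thus no cycle is allowed, and allowed trees have bounded order. As $K_1$ is allowed, there is a largest order $k$ of an allowed tree. If either of the first two graphs in $\cB(k,m)$ were $\cF$-free for all $m$, we would have $\ex(n,\cF)\ge e(T_{n,r})+n/r-O(1)$, which is false. So each of the finitely many graphs in $\cB(k,m)$ ceases to be $\cF$-free once $m$ is large.
\end{proof}

For a tree $T$ of order $k$, let $J(T,n)$ be obtained from $T_{n,r}$ by filling a largest part with as many disjoint copies of $T$ as possible, and placing a subtree of $T$ on the remaining vertices, if there are any. It has $f_k(n)$ edges. Hence $\ex(n,\cF)\ge f_k(n)$ when $\cF$ has type $k$.

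\subsection{Structure of nearly extremal graphs}

For an $n$-vertex graph $G$, put $\Lambda(G)=n^{2/p}\lambda_p(G)$. Call $x$ \emph{feasible} if $x\ge0$ and $\sum_vx_v^p=n$. Then $\Lambda(G)$ is the maximum of $x^TA(G)x$ over feasible $x$. Every feasible $x$ has $\sum_vx_v\le n$, and the all-ones vector $\mathbf1$ is feasible, so $2e(G)\le\Lambda(G)\le n^2$. By Lagrange multipliers, an optimal $x$ satisfies
\begin{equation}\label{eq:eigen}
\frac{\Lambda(G)}n\,x_v^{p-1}=\sum_{u\sim v}x_u\qquad\text{for all }v.
\end{equation}
We always write $y=x-\mathbf1$ and $S=\sum_vy_v$. If $\Lambda(G)\ge n^2/3$ and $x$ is optimal, then for some $\gamma=\gamma(p)>0$,
\begin{equation}\label{eq:convex}
0\le x_v\le3^{1/(p-1)}\quad\text{and}\quad-n\le S\le-\gamma\|y\|^2.
\end{equation}
The bound on $x_v$ follows from \eqref{eq:eigen}. For the upper bound on $S$, note that $(t^p-1-p(t-1))/(t-1)^2$ extends to a positive continuous function on $[0,3^{1/(p-1)}]$. Thus $x_v^p\ge1+py_v+p\gamma y_v^2$, and we sum over $v$.

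Given a partition $V(G)=W_1\sqcup\dots\sqcup W_r$, put $w_i=|W_i|$, $s_i=w_i-n/r$ and $Y_i=\sum_{v\in W_i}y_v$. An edge is \emph{internal} if it lies within a part. A \emph{missing pair} is a pair of non-adjacent vertices in different parts.

\begin{definition}
With $k$ fixed, $G$ is \emph{$C$-standard} if it has a partition $W_1,\dots,W_r$ and a set $Z$ of at most $C$ vertices such that
\begin{itemize}
\item $|s_i|\le C$ for all $i$, and every missing pair lies in $Z$;
\item every internal edge lies in $Z$ or in $W_1\setminus Z$;
\item every component of $G[W_1\setminus Z]$ is a tree of order $k$.
\end{itemize}
\end{definition}

We need three classical results.

\begin{lemma}\label{lem:classical}
Let $F$ be a fixed graph with $\chi(F)=r+1$, and let $G$ have $n$ vertices.
\begin{itemize}
\item[(a)] \textup{(Erd\H os, Frankl, R\"odl \cite{EFR})} If $G$ is $F$-free, it can be made $K_{r+1}$-free by deleting $o(n^2)$ edges.
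\item[(b)] \textup{(Motzkin, Straus \cite{MS})} If $G$ is $K_{r+1}$-free and $x\ge0$, then $x^TA(G)x\le(1-1/r)(\sum_vx_v)^2$.
\item[(c)] \textup{(Erd\H os \cite{Erdos}, Simonovits \cite{Sim})} If $G$ is $F$-free and $e(G)\ge e(T_{n,r})-o(n^2)$, then $G$ differs from a copy of $T_{n,r}$ in $o(n^2)$ edges.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:structure}
For all $k,m\ge1$ there is $C$ such that, for large $n$, every $n$-vertex $\cB(k,m)$-free graph $G$ with $\Lambda(G)\ge2f_k(n)$ is $C$-standard.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of such graphs, with orders tending to infinity, whose $j$th term is not $j$-standard. We work along this sequence and show that its terms are $O(1)$-standard. Let $x$ be optimal for $G$, and note that
\begin{equation}\label{eq:lower}
\Lambda(G)\ge2f_k(n)=\Big(1-\frac1r\Big)n^2+\frac{\theta_kn}r+O(1).
\end{equation}

\emph{Step 1: a partition.} The graph $K_{1,m}+K_{r-1}(m)=K_1+K_r(m)$ has chromatic number $r+1$. Since $x$ is bounded, Lemma \ref{lem:classical}(a) and (b) give $\Lambda(G)\le(1-1/r)(n+S)^2+o(n^2)$. By \eqref{eq:convex} and \eqref{eq:lower}, we get $S=o(n)$, then $\|y\|^2=o(n)$, and so $\sum_v|y_v|=o(n)$. Consequently $2e(G)=\Lambda(G)-o(n^2)$. Lemma \ref{lem:classical}(c) now gives a partition $V_1,\dots,V_r$ with $|V_i|=n/r+O(1)$ and at most $\varepsilon^2n^2/2$ missing pairs, where $\varepsilon=\varepsilon(n)\to0$ is chosen so that $\varepsilon n\to\infty$. The set $X$ of vertices in more than $\varepsilon n$ missing pairs has size at most $\varepsilon n$.

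Every vertex $v$ has at most $(rm+2)\varepsilon n$ neighbors in some $V_i$. Otherwise we could choose, for $i=1,\dots,r$ in turn, $m$ neighbors of $v$ in $V_i\setminus X$ adjacent to all vertices chosen in earlier parts, and obtain $K_1+K_r(m)$. For $v\notin X$, this $V_i$ must be the part containing $v$. Move each $v\in X$ to such a part, and call the new partition $W_1,\dots,W_r$. Now $w_i=n/r+o(n)$, every vertex lies in $o(n)$ internal edges, and every vertex outside $X$ lies in $o(n)$ missing pairs. These bounds are uniform over the vertices.

\emph{Step 2: internal edges.} Let $h$ be the largest order of a member of $\cB(k,m)$, and let $\eta=1/(4rh)$. Let $L\subseteq X$ be the set of vertices in more than $\eta n$ missing pairs, and put $U_i=W_i\setminus L$. Any set of at most $h$ vertices of $\bigcup_{j\ne i}U_j$ has at least $n/(2r)$ common neighbors in $U_i$. By greedily extending to a member of $\cB(k,m)$, we see that:
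\begin{itemize}
\item each $G[U_i]$ has maximum degree less than $m$;
\item no $G[U_i]$ contains $m\cdot B$, for $B$ a tree of order $k+1$ or a cycle of order at most $k$;
\item if $i\ne j$, there is a missing pair between any $m$-edge matching in $U_i$ and any $m$-edge matching in $U_j$.
\end{itemize}
Let $b$ be the number of missing pairs disjoint from $L$, and let $\nu_i$ be the matching number of $G[U_i]$. Relabel the parts so that $\nu_1$ is largest. Splitting maximum matchings into groups of $m$ edges gives $\lfloor\nu_i/m\rfloor^2\le b$ for $i\ge2$. Hence
\begin{equation}\label{eq:others}
e(U_i)\le2m\nu_i=O(1+\sqrt b)\qquad(i\ge2).
\end{equation}
In $G[U_1]$, take a maximal collection of vertex-disjoint trees of order $k+1$ and cycles of order at most $k$. It covers $O(1)$ vertices. After their removal all components are trees of order at most $k$, and by the degree bound only $O(1)$ of these have a removed neighbor. So all but $O(1)$ vertices of $U_1$ lie in components of $G[U_1]$ which are trees of order at most $k$. If $a$ of these components have order less than $k$, then
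\begin{equation}\label{eq:first}
2e(U_1)\le\theta_kw_1-2a/k+O(1).
\end{equation}

\emph{Step 3: bounding the errors.} Put $\xi_i=\sum_{v\in W_i}x_v-(n+S)/r$ and $D=(n\|y\|^2+\sum_i\xi_i^2)^{1/2}$. Then $\sum_v|y_v|\le D$ and $s_i=\xi_i+S/r-Y_i=O(D)$. We estimate $x^TA(G)x$ by starting from the complete multipartite graph on $W_1,\dots,W_r$, adding the internal edges, and subtracting the missing pairs. By \eqref{eq:convex}, the complete multipartite graph contributes
$$\Big(1-\frac1r\Big)(n+S)^2-\sum_i\xi_i^2\le\Big(1-\frac1r\Big)n^2-\frac\gamma2n\|y\|^2-\sum_i\xi_i^2.$$
The internal edges disjoint from $L$ form a graph of bounded degree, and $x_ux_v=1+O(|y_u|+|y_v|)$. So they contribute $2\sum_ie(U_i)+O(D)$. For $v\notin L$, equation \eqref{eq:eigen} gives $x_v^{p-1}\ge(d(v)-o(n))/n\ge1/4$, so the missing pairs disjoint from $L$ subtract at least a positive constant times $b$. Finally, the internal edges meeting $L$ contribute $o(n)\sum_{v\in L}x_v$, while the missing pairs with exactly one end in $L$ subtract at least $2(\eta n-o(n))\sum_{v\in L}x_v$.

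Combining these estimates with \eqref{eq:lower}, \eqref{eq:others} and \eqref{eq:first} gives
$$D^2+a+b+n\sum_{v\in L}x_v=O(1+D+\sqrt b).$$
Therefore every term on the left is $O(1)$. In particular $s_i=O(1)$, and $x_v=1+O(n^{-1/2})$ for every $v$, which forces $L=\emptyset$. Let $Z$ consist of the ends of missing pairs, the ends of edges inside $W_2,\dots,W_r$, and the vertices of all components of $G[W_1]$ which meet a missing pair or are not trees of order $k$. Then $|Z|=O(1)$, and $G$ is $O(1)$-standard.
\end{proof}

\subsection{Reduction to a finite family}

\begin{lemma}\label{lem:finite}
For all $k$ and $C$, every family $\cF$ has a finite subfamily $\cF_C$ such that every $\cF_C$-free $C$-standard graph is $\cF$-free.
\end{lemma}
\begin{proof}
A $C$-standard graph is determined by two pieces of data. The first is the graph $G[Z]$ with its partition into the sets $Z\cap W_i$, for which there are finitely many possibilities up to isomorphism. The second is the vector listing $|W_i\setminus Z|$ for $i\ge2$ and the number of components of $G[W_1\setminus Z]$ isomorphic to each tree of order $k$. When the first piece is fixed, increasing the vector coordinatewise produces a supergraph.

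By Dickson's lemma \cite{Dickson}, any set of nonnegative integer vectors of a fixed length has finitely many minimal elements. So there are finitely many graphs, none of them $\cF$-free, such that every $C$-standard graph which is not $\cF$-free contains one of them. Choose a member of $\cF$ in each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By Lemma \ref{lem:type}, $\cF$ has some type $k$; we use no other hypothesis. Take $m$ as in the definition of type and $C$ from Lemma \ref{lem:structure}. Let $\cF'\subseteq\cF$ be a finite family containing $\cF_C$ and a subgraph of each member of $\cB(k,m)$.

Since $\ex(n,\cF')\ge\ex(n,\cF)\ge f_k(n)$, every $G\in\EX(n,\cF')\cup\SPEX_p(n,\cF')$ has $\Lambda(G)\ge2f_k(n)$. For large $n$ it is therefore $C$-standard, and hence $\cF$-free. As every $\cF$-free graph is $\cF'$-free, the extremal sets for the two families coincide. Finally, a $C$-standard graph has $f_k(n)+O(1)$ edges.
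\end{proof}

\subsection{The $p$-spectral radius of a standard graph}

For a partitioned graph $G$, let $\tau(G)$ and $\sigma^2(G)$ be the mean and variance of the degrees of $G[W_1]$. The uniformity of the error term below will matter in Section \ref{sec:examples}.

\begin{lemma}\label{lem:expansion}
Suppose that $|s_i|\le\Delta$ for all $i$, that $G[W_1]$ has maximum degree at most $\Delta$, and that there are at most $\Delta$ missing pairs and at most $\Delta$ internal edges outside $W_1$. Then
$$\Lambda(G)=2e(G)+\frac{\sigma^2(G)}q+\frac{\sum_is_i^2-2\tau(G)s_1+(1-1/r)\tau(G)^2}{q+1}+O(n^{-1}),$$
where the implied constant depends only on $p$, $r$ and $\Delta$.
\end{lemma}
\begin{proof}
The average degree of $G$ is $\bar d=(1-1/r)n+O(1)$, and $\delta_v:=d(v)-\bar d=O(1)$ for all $v$. The matrix $A(G)$ differs from the adjacency matrix of the complete multipartite graph by a symmetric matrix with bounded absolute row sums. So for feasible $x$,
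\begin{equation}\label{eq:quadratic}
x^TA(G)x-2e(G)=2\bar dS+2\delta^Ty+S^2-\sum_iY_i^2+O(\|y\|^2).
\end{equation}

First let $x$ be optimal. By \eqref{eq:convex}, $\|y\|=O(\sqrt n)$ and $S^2-\sum_iY_i^2\le(1-1/r)S^2\le(1-1/r)n|S|$. Hence
$$0\le\Lambda(G)-2e(G)\le-\frac{n|S|}3+O(\sqrt n\|y\|)\le-\frac{\gamma n\|y\|^2}3+O(\sqrt n\|y\|).$$
It follows that $\sqrt n\|y\|=O(1)$, so $\sum_v|y_v|=O(1)$ and $\Lambda(G)=2e(G)+O(1)$. Then \eqref{eq:eigen} gives $x_v^{p-1}=1+O(n^{-1})$. Thus $y_v=O(n^{-1})$ for all $v$.

Now let $x$ be any feasible vector with all $y_v=O(n^{-1})$. Taylor expansion of $\sum_vx_v^p=n$ gives $S=-\frac{p-1}2\|y\|^2+O(n^{-2})$, so
$$2\bar dS=-\frac{qn}r\|y\|^2+O(n^{-1}).$$
Write $y=y'+y''$, where $y'$ is constant on each part and $y''$ has sum zero on each part. Decompose $\delta=\delta'+\delta''$ in the same way. Since $\sum_iY_i^2=\frac nr\|y'\|^2+O(n^{-1})$, the right side of \eqref{eq:quadratic} equals
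$$\Big[2(\delta')^Ty'-\frac{(q+1)n}r\|y'\|^2\Big]+\Big[2(\delta'')^Ty''-\frac{qn}r\|y''\|^2\Big]+O(n^{-1}).$$
The sum of the brackets is maximized at $y^*=\frac rn\big(\frac{\delta'}{q+1}+\frac{\delta''}q\big)$. This vector has sum zero and entries $O(n^{-1})$, so $\mathbf1+y^*$ becomes feasible after scaling by a factor $1+O(n^{-2})$. The scaling changes the brackets by $O(n^{-1})$. Therefore
$$\Lambda(G)=2e(G)+\frac rn\Big(\frac{\|\delta'\|^2}{q+1}+\frac{\|\delta''\|^2}q\Big)+O(n^{-1}).$$
Apart from $O(1)$ vertices, where the error is $O(1)$, we have $d(v)=n-w_1+d_{W_1}(v)$ on $W_1$ and $d(v)=n-w_i$ on $W_i$ for $i\ge2$. Hence $\frac rn\|\delta''\|^2=\sigma^2(G)+O(n^{-1})$. Also, up to $O(n^{-1})$, the value of $\delta'$ is $-s_1+(1-1/r)\tau(G)$ on $W_1$ and $-s_i-\tau(G)/r$ on $W_i$ for $i\ge2$. Summing the squares of these values and using $\sum_is_i=0$ gives the formula.
\end{proof}

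A $C$-standard graph has $\tau(G)=\theta_k+O(n^{-1})$. So for two $C$-standard graphs on $n$ vertices,
\begin{equation}\label{eq:compare}
\frac{\Lambda(G)-\Lambda(H)}2=e(G)-e(H)+\frac{\sigma^2(G)-\sigma^2(H)}{2q}+\Psi(G)-\Psi(H)+O(n^{-1}),
\end{equation}
where
$$\Psi(G)=\frac{\sum_is_i^2-2\theta_ks_1}{2(q+1)}.$$
Up to $O(n^{-1})$, the quantity $\sigma^2(G)$ is the average of the degree variances of the tree components of $G[W_1\setminus Z]$. In a tree of order $k\ge2$, the nonnegative integers $d(v)-1$ have sum $k-2$. The sum of their squares thus lies between $k-2$, attained by the path, and $(k-2)^2$, attained by the star. Consequently
\begin{equation}\label{eq:variance}
\frac{\sigma^2(G)-\sigma^2(H)}{2q}\le\beta_k-\frac{\theta_k}{q+1}+O(n^{-1}),
\end{equation}
with equality up to the error term if the trees of $G$ are stars and those of $H$ are paths. For $k=1$, \eqref{eq:variance} holds because both variances are $O(n^{-1})$.

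\subsection{Comparison of the extremal graphs}

Let $\cF$ have type $k$, and let $n$ be large. The proof of Theorem \ref{thm:compact} gives $C$ such that all graphs in $\EX(n,\cF)\cup\SPEX_p(n,\cF)$ are $C$-standard. Let $M$ bound the orders of the graphs in the family $\cF_{C+k}$ of Lemma \ref{lem:finite}.

We use the vertex transfers of \cite{Byrne}. Let $G$ be $C$-standard and $\cF$-free, and let $i\ne j$. Choose $u\in W_i\setminus Z$ with $d_{W_i}(u)\le1$; thus $d_{W_i}(u)=1$ exactly when $i=1$ and $k\ge2$. Form $G_{ij}$ by moving $u$ to $W_j$ and making its neighborhood the set of all vertices outside that part. Adding the old component of $u$ in $G[W_i]$ to $Z$ shows that $G_{ij}$ is $(C+k)$-standard. In any subgraph of $G_{ij}$ of order at most $M$, we can replace $u$ by an unused vertex of $W_j\setminus Z$ and obtain a subgraph of $G$. So $G_{ij}$ is $\cF$-free by Lemma \ref{lem:finite}.

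Put $\ell=w_i-w_j-1$, and let $\omega\in\{-1,0,1\}$ be the change in $w_1$. The transfer changes $\sum_is_i^2$ by $-2\ell$ and $\sigma^2$ by $O(n^{-1})$. Counting edges and using \eqref{eq:compare}, we get
\begin{align}
e(G_{ij})-e(G)&=\ell-d_{W_i}(u),\label{eq:edgemove}\\
\frac{\Lambda(G_{ij})-\Lambda(G)}2&=\frac{q\ell-\theta_k\omega}{q+1}-d_{W_i}(u)+O(n^{-1}).\label{eq:specmove}
\end{align}
Call a partitioned graph \emph{balanced} if its part sizes differ by at most one.

\begin{lemma}\label{lem:edgebalance}
Some $H\in\EX(n,\cF)$ is $(C+k)$-standard and balanced, with $w_1=\lceil n/r\rceil$.
\end{lemma}
\begin{proof}
Take any $H\in\EX(n,\cF)$. By \eqref{eq:edgemove}, for all $j$ we have $w_1\le w_j+2$, and $w_i\le w_j+1$ when $i\ne1$. If $w_1=w_j+2$ for some $j$, then $H_{1j}$ is extremal and has the required part sizes. Otherwise $H$ is balanced. If $w_1<w_i$ for some $i$, we replace $H$ by $H_{i1}$, which has the same number of edges.
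\end{proof}

\begin{lemma}\label{lem:specbalance}
Suppose that $q>\theta_k$ and $G\in\SPEX_p(n,\cF)$. If $k\ne2$, then $G$ is balanced. For every $k$, there is a balanced, $(C+k)$-standard, $\cF$-free graph $G'$ on $n$ vertices with $e(G')=e(G)$ and $\Lambda(G')=\Lambda(G)+O(n^{-1})$.
\end{lemma}
\begin{proof}
Suppose that $\ell=w_i-w_j-1\ge1$. If $d_{W_i}(u)=0$, the main term of \eqref{eq:specmove} is at least $(q-\theta_k)/(q+1)>0$, which is impossible. Hence $i=1$ and $k\ge2$, and the main term is $(q(\ell-1)+\theta_k-1)/(q+1)$. This is positive unless $k=2$ and $\ell=1$, when it is zero. In that case $w_1=w_j+2$ and all other parts have size $w_j$ or $w_j+1$, so we can take $G'=G_{1j}$. If $G$ is balanced, take $G'=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
Take $G'$ from Lemma \ref{lem:specbalance}. Let $H$ be any balanced, $(C+k)$-standard, $\cF$-free graph on $n$ vertices with $w_1=\lceil n/r\rceil$. The graphs $G'$ and $H$ have the same value of $\sum_is_i^2$, so $\Psi(G')-\Psi(H)\le\theta_k/(q+1)$. Since $\Lambda(G)\ge\Lambda(H)$, equation \eqref{eq:compare} gives
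\begin{equation}\label{eq:final}
e(H)-e(G)\le\frac{\sigma^2(G')-\sigma^2(H)}{2q}+\frac{\theta_k}{q+1}+O(n^{-1}).
\end{equation}
With $H$ from Lemma \ref{lem:edgebalance}, \eqref{eq:variance} yields $\ex(n,\cF)-e(G)\le\beta_k+O(n^{-1})$. The left side is an integer, so it is at most $\lfloor\beta_k\rfloor$ for large $n$.

For the second bound, consider the trees of order $k$ which occur at least $\sqrt n$ times as components of $G'[W_1\setminus Z]$. They cover all but $O(\sqrt n)$ vertices of $W_1$. Let $T$ be one with the largest degree variance, and take $H=J(T,n)$. Then $\sigma^2(H)\ge\sigma^2(G')-o(1)$. The graph $H$ is $k$-standard, and each of its subgraphs of order at most $M$ is contained in $(M\cdot T)+K_{r-1}(M)\subseteq G'$. So $H$ is $\cF$-free by Lemma \ref{lem:finite}. Now \eqref{eq:final} gives $f_k(n)-e(G)\le\theta_k/(q+1)+o(1)<1$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

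Throughout this section $r\ge3$ and $k\ge2$. The graphs we compare are modeled on Byrne's two examples \cite[Section 3]{Byrne}: stars against paths, and an unbalanced partition against a balanced one. We have to enforce them with one forbidden graph, and to handle the boundary cases where the main terms in \eqref{eq:compare} cancel.

\subsection{One forbidden graph}

Let $\cS_a$ be the class of forests whose components are stars of order at most $k+1$, with at most $a$ components of order $k+1$. Define $\cP_a$ in the same way with paths. Both classes allow isolated vertices and are closed under taking subgraphs. For a class $\cC$, a \emph{$\cC$-graph} is a complete $r$-partite graph with a member of $\cC$ embedded in its first part.

Let $K_r^N$ be the graph on $[r]^N$ in which two vectors are adjacent when they differ in every coordinate. We use the following theorem to control the colorings of our forbidden graph. The idea of building graphs with prescribed colorings is due to Greenwell and Lov\'asz \cite{GL} and M\"uller \cite{Muller}.

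\begin{lemma}[Greenwell, Lov\'asz \cite{GL}; see also \cite{ADFS}]\label{lem:GL}
For $r\ge3$, every proper $r$-coloring of $K_r^N$ has the form $z\mapsto\pi(z_i)$, where $i\in[N]$ and $\pi$ is a permutation of $[r]$.
\end{lemma}

\begin{lemma}\label{lem:single}
Let $a,b\ge0$, and let $\cC$ be $\cP_b$ or $\cS_a\cup\cP_b$. There is a graph $F$ with $\chi(F)=r+1$ such that $\{F\}$ has type $k$ and all $\cC$-graphs are $F$-free. Moreover, for large $n$, every graph in $\EX(n,F)\cup\SPEX_p(n,F)$ is a $\cC$-graph with respect to its standard partition.
\end{lemma}
\begin{proof}
Let $R_1=2\cdot K_2$. Let $R_2,\dots,R_N$ list the cycles and forests of order at most $(a+b+2)(k+1)$ which are not in $\cC$. Every graph outside $\cC$ contains some $R_i$ with $i\ge2$. This is clear if it contains a tree of order $k+2$ or a cycle of order at most $k+1$. Otherwise it is a forest with components of order at most $k+1$. Then failure to be in $\cS_a$ is witnessed by at most $a+1$ components, and failure to be in $\cP_b$ by at most $b+1$.

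Let $R$ be the disjoint union of $R_1,\dots,R_N$. Every $R_j$ is $3$-colorable, so for each $i$ we can choose $\varphi_i:V(R)\to[r]$ as follows. On each $R_j$ with $j\ne i$, it is a proper coloring. If $i\ge2$, it is constantly $1$ on $R_i$. The map $\varphi_1$ is $1$ on the ends of one edge of $R_1$ and $2$ on the ends of the other.

Construct $F$ from $R$ by adding disjoint independent sets $I_z$ of size $rk+1$, one for each $z\in[r]^N$. Join $I_z$ completely to $I_{z'}$ when $z$ and $z'$ are adjacent in $K_r^N$. Join $u\in V(R)$ to all of $I_z$ when $z_i\ne\varphi_i(u)$ for every $i$. Extend $\varphi_i$ to $F$ by giving $I_z$ the color $z_i$. Then
\begin{equation}\label{eq:mono}
\text{the monochromatic edges of $F$ under $\varphi_i$ are exactly the edges of $R_i$.}
\end{equation}

Suppose that a $\cC$-graph with parts $W_1,\dots,W_r$ contains $F$. For each $z$, choose a part $W_{\kappa(z)}$ containing at least $k+1$ vertices of $I_z$. Each vertex has at most $k$ neighbors in its own part, so no vertex of $W_{\kappa(z)}$ is joined to all of $I_z$. Hence $\kappa$ is a proper coloring of $K_r^N$, and $\kappa(z)=\pi(z_i)$ for some $i$ and $\pi$ by Lemma \ref{lem:GL}. For each $u\in V(R)$ and each color $j\ne\varphi_i(u)$, the vertex $u$ is joined to some $I_z$ with $z_i=j$. It follows that $u\in W_{\pi(\varphi_i(u))}$. If $i=1$, two parts contain edges. If $i\ge2$, some part contains $R_i\notin\cC$. Both are impossible, so all $\cC$-graphs are $F$-free. In particular $\chi(F)>r$, and $P_k$ is allowed.

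By \eqref{eq:mono}, $F$ is contained in every member of $\cB(k,m)$ once $m$ is large. For the first member, use that $K_{1,k+1}$ is one of the $R_i$. For the second, use $\varphi_1$. For the others, use that $(a+b+1)\cdot B\notin\cC$, so that this graph contains some $R_i$ with $i\ge2$. The first containment also gives $\chi(F)=r+1$. Thus $\{F\}$ has type $k$.

Finally, let $n$ be large and $G\in\EX(n,F)\cup\SPEX_p(n,F)$, so that $G$ is standard. Suppose that two parts contain edges, in which case put $i=1$, or that one part contains $R_i$ for some $i\ge2$. Map $R_i$ to this copy, and assign the colors of $\varphi_i$ bijectively to the parts in agreement with it. Send the other vertices of $F$ to distinct unused vertices outside $Z$ in the assigned parts. By \eqref{eq:mono}, every edge of $F$ not in $R_i$ is sent to a pair in different parts with an end outside $Z$. So $F\subseteq G$, a contradiction.

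Since $k\ge2$, the part $W_1$ contains edges. Hence the other parts are independent and $G[W_1]\in\cC$. If $G$ had missing pairs, adding all of them would give a $\cC$-graph with more edges and, by \eqref{eq:compare}, with larger $\Lambda$. So $G$ is a $\cC$-graph.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

A forest in $\cS_a$ or $\cP_a$ with $c$ components has at most $ck+a$ vertices. So for large $v$, the maximum number of edges of a $v$-vertex member of either class is
$$g_a(v)=v-\Big\lceil\frac{v-a}k\Big\rceil.$$
The increments of $g_a$ are $0$ or $1$. If $w_1>\lceil n/r\rceil$, moving a vertex from $W_1$ to a smallest part gains at least one edge between parts. Hence an $n$-vertex $\cS_a$-graph or $\cP_a$-graph has at most
\begin{equation}\label{eq:classmax}
e(T_{n,r})+g_a(\lceil n/r\rceil)
\end{equation}
edges, and this is attained. Note that \eqref{eq:classmax} is at most $f_k(n)+\lceil a/k\rceil$. We also use that a forest of paths with $v$ vertices, $e$ edges and $v_0$ isolated vertices satisfies
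\begin{equation}\label{eq:paths}
\sum_ud(u)^2=6e-2v+2v_0.
\end{equation}

Let $t\ge0$ be an integer to be chosen, let $a=kt$, and let $w$ be a multiple of $k$ which is large in terms of $t$. Put
$$g=g_a(w)=g_a(w+1)=w-w/k+t,\qquad\tau=2g/w=\theta_k+2t/w.$$
A $w$-vertex forest with $a$ components of order $k+1$ and all others of order $k$ has $g$ edges.

\begin{proof}[Proof of (i)]
Let $j=\lfloor\beta_k\rfloor\ge1$. Since $\theta_k/(q+1)<1$, we have $k\ge4$. Put $b=a+k(j-1)+1$, and take $F$ from Lemma \ref{lem:single} with $\cC=\cS_a\cup\cP_b$. By \eqref{eq:classmax}, $f_k(n)\le\ex(n,F)\le f_k(n)+t+j$ for all large $n$.

Now let $n=rw+1$. We have $g_b(w)=g+j-1$ and $g_b(w+1)=g+j$, so $\ex(n,F)=e(T_{n,r})+g+j$. Let $G_0$ be obtained from $T_{n,r}$ by filling a part of size $w$ with $a$ copies of $K_{1,k}$ and with copies of $K_{1,k-1}$. It is $F$-free and has $\ex(n,F)-j$ edges.

Let $G\in\SPEX_p(n,F)$. By Theorem \ref{thm:deficit}, $e(G)\ge e(G_0)$. If $G$ is an $\cS_a$-graph, equality follows from \eqref{eq:classmax}. So suppose that $G$ is a $\cP_b$-graph. By Lemma \ref{lem:specbalance} it is balanced, so $w_1=w+\zeta$ with $\zeta\in\{0,1\}$, and $e(G)-e(G_0)\le j-1+\zeta$. From \eqref{eq:compare} and the equality case of \eqref{eq:variance},
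$$0\ge\frac{\Lambda(G_0)-\Lambda(G)}2=e(G_0)-e(G)+\beta_k-(1-\zeta)\frac{\theta_k}{q+1}+o(1).$$
Since $\theta_k/(q+1)<1$, this forces $e(G)-e(G_0)=j$, then $\zeta=1$, and then $\beta_k=j$. If $\beta_k$ is not an integer, we have a contradiction, and the choice $t=0$ proves both assertions of (i).

Suppose that $\beta_k=j$. We apply Lemma \ref{lem:expansion} to $G_0$ and $G$ with $\Delta=k$, so the implied constants below do not depend on $t$. We have $\tau(G_0)=\tau$ and $\tau(G)=2(g+j)/(w+1)=\tau+O(n^{-1})$. The mean squared degree of the forest in $G_0$ is $k-1+k(k+1)t/w$. The forest in $G$ has $(w+1-b)/k$ components, so all of them have order $k$ or $k+1$. By \eqref{eq:paths}, its mean squared degree is $3\tau(G)-2=4-6/k+6t/w+O(n^{-1})$. Therefore
$$\Lambda(G_0)-\Lambda(G)=2(\beta_k-j)+\Big(\frac{k^2+k-6}q+\frac4{q+1}\Big)\frac tw+O(n^{-1}).$$
For a sufficiently large constant $t$ this is positive for all large $w$, again a contradiction.
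\end{proof}

\begin{proof}[Proof of (ii)]
Take $F$ from Lemma \ref{lem:single} with $\cC=\cP_a$; then $\ex(n,F)=f_k(n)+O(1)$ by \eqref{eq:classmax}. Let $n=r(w+1)$, so that $\ex(n,F)=e(T_{n,r})+g$. Let $G_0$ be the $\cP_a$-graph with part sizes $w,w+2,w+1,\dots,w+1$ whose first part is filled with $a$ copies of $P_{k+1}$ and with copies of $P_k$. Then $e(G_0)=\ex(n,F)-1$ and $\tau(G_0)=\tau$.

Let $H\in\EX(n,F)$. It is a $\cP_a$-graph, and its deviations $s_i$ are integers with sum zero. Counting edges gives
$$g+\tfrac12\sum_is_i^2=e(H[W_1])\le g+\max\{s_1,0\}.$$
Since $\sum_is_i^2\ge s_1^2+|s_1|$, we obtain $s_1\in\{0,1\}$ and $\sum_is_i^2=2s_1$. So $H[W_1]$ has $w+1+s_1$ vertices, $g+s_1$ edges and $w/k-t+1$ components. It has at most one isolated vertex, since otherwise it would have at most $w-k+2\le w$ vertices. By \eqref{eq:paths}, we get $\tau(H)=\tau+O(n^{-1})$ and $\sigma^2(H)=\sigma^2(G_0)+O(n^{-1})$, with constants independent of $t$.

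The quantity $\sum_is_i^2-2\tau s_1$ equals $2+2\tau$ for $G_0$. For $H$ it equals $2s_1(1-\tau)\le0$. Lemma \ref{lem:expansion} with $\Delta=2$, together with $q\le\theta_k$, now gives
$$\Lambda(G_0)-\Lambda(H)\ge-2+\frac{2+2\tau}{q+1}-O(n^{-1})\ge\frac{4t}{(q+1)w}-O(n^{-1}).$$
The implied constant does not depend on $t$. So for a sufficiently large constant $t$ and all large $w$, no $H\in\EX(n,F)$ belongs to $\SPEX_p(n,F)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:threshold}}\label{sec:cor}

For $p=2$ and $r\ge3$ we have $q=r-1>\theta_k$ for all $k$. For $k\ge2$, direct calculation gives
\begin{equation}\label{eq:beta}
2(r-1)\beta_k=k-1-\rho_k,\qquad\text{where}\quad\rho_k=\frac4r-\frac{2r+4}{rk}.
\end{equation}
If $k\ge2r-1$, then $0<\rho_k<2$, and $\rho_k\le1$ holds exactly when $r\ge4$ or $k\le10$. Also $\rho_{2r}<1$. Hence
$$\beta_{2r-1}<1<\beta_{2r}<2.$$
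The constant in \cite{Byrne} is $(\lceil\alpha\rceil-1)/(\lceil\alpha\rceil r)$, where $\alpha$ is the larger root of $2k(1-\beta_k)$, viewed as a quadratic in $k$. The inequalities above show that $\lceil\alpha\rceil=2r$, as used in Theorem \ref{thm:byrne}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), we may assume that $\ex(n,\cF)\le f_{2r}(n)$ for infinitely many $n$, as otherwise the statement is vacuous. Then Theorem \ref{thm:compact} applies, and $k=k(\cF)\le2r$. If $k<2r$, then $\lfloor\beta_k\rfloor=0$, and the first bound of Theorem \ref{thm:deficit} gives the result. If $k=2r$, the second bound gives $e(G)\ge f_{2r}(n)\ge\ex(n,\cF)$ for every $G\in\SPEX(n,\cF)$ and every large $n$ satisfying the hypothesis. Part (ii) is Proposition \ref{prop:sharp}(i) with $p=2$ and $k=2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
If $Q<(k^*-1)/(k^*r)$, then Theorem \ref{thm:compact} gives $k=k(\cF)<k^*$. Thus $q>\theta_k$ and $\lfloor\beta_k\rfloor\le d$, and Theorem \ref{thm:deficit} gives the lower bound on $c_p(r,d)$. Proposition \ref{prop:sharp} with $k=k^*$ gives the upper bound using a single graph; its case (ii) arises only when $q<2$, and then $d=0$.

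For $p=2$ we have $k^*\ge2r$. By \eqref{eq:beta}, the condition $\beta_k\ge d+1$ reads $k\ge2(d+1)(r-1)+1+\rho_k$. The least solution is $2(d+1)(r-1)+2=2r+2d(r-1)$ if $\rho_k\le1$ at this value, and is one larger otherwise. The second case occurs exactly when $r=3$ and $d\ge2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The range $Q<1/r$ cannot be enlarged in Theorem \ref{thm:compact}. Let $\cC$ be the class of all forests, and let $\cF$ consist of the graphs contained in no $\cC$-graph. The argument for \eqref{eq:classmax} gives $\ex(n,\cF)=e(T_{n,r})+\lceil n/r\rceil-1<e(T_{n,r})+n/r$, and it follows that $\chi(\cF)=r+1$. Embedding a spanning cycle in a largest part of $T_{n,r}$ gives one more edge, and for large $n$ this graph avoids any given finite subfamily of $\cF$. Likewise, since $\beta_k\to\infty$, Proposition \ref{prop:sharp} shows that for $r\ge3$ and $Q=1/r$ there is no bound on $\ex(n,F)-e(G)$, $G\in\SPEX(n,F)$, depending only on $r$.

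Theorems \ref{thm:compact} and \ref{thm:deficit} hold for $r=2$, but our construction needs three colors, so all our sharpness statements are for $r\ge3$. We end with two questions which our arguments do not settle.
\begin{itemize}
\item[(1)] When $q\le\theta_k$, Lemma \ref{lem:structure} still shows that $\ex(n,\cF)-e(G)$ is bounded for $G\in\SPEX_p(n,\cF)$, and Proposition \ref{prop:sharp} shows that it can be positive. What is its largest possible value? For $r\ge3$ this concerns only $p<2$.
\item[(2)] The graph $F$ in Lemma \ref{lem:single} is very large. Can the graph in Theorem \ref{thm:main}(ii) have order polynomial in $r$?
\end{itemize}

\end{document}
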